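\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\Cov{\mathrm{Cov}}
\def\Var{\mathrm{Var}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\eps{\epsilon}
\def\cube{{\{0,1\}^n}}

\begin{document}

\title{A KKL Theorem for Positively Dependent Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the opinions of $n$ voters are arbitrary increasing functions of
independent signals, and that each vote is misrecorded with a small fixed
probability. We prove a Kahn--Kalai--Linial theorem in this setting, assuming
neither the FKG lattice condition nor any decay of correlations. Under every
balanced monotone rule some voter has effect at least of order $\log\log n/n$.
This rate is sharp, so the bound $\log n/n$, which holds for product measures
and FKG measures, fails here. The theorem holds for a still larger class of
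positively associated measures, and in that class it breaks down without the
recording errors. As an application, we show that small effects imply a law of
large numbers for every monotone rule under a wide class of dependent
distributions. This addresses two problems of H\"aggstr\"om, Kalai and Mossel.
\end{abstract}

\section{Introduction}

Toss $n$ fair coins and let a balanced monotone rule turn them into a single
decision. An elementary argument shows that some coin is decisive with
probability at least of order $1/n$. The theorem of Kahn, Kalai and Linial
(KKL) \cite{KKL} improves this to $\log n/n$. The extra unbounded factor is what
produces sharp thresholds \cite{FK,T}. It also underlies Kalai's extension
\cite{K} of Condorcet's Jury Theorem: if the votes are independent and each is
correct with probability $p>1/2$, then every monotone anti-symmetric rule in
which all voters have small power is correct with high probability.

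Real voters are not independent, and H\"aggstr\"om, Kalai and Mossel \cite{HKM}
asked how much of this theory survives dependence. To describe their question,
let $\mu$ be a probability measure on $\cube$, write $\mu[h]$ for the
expectation of $h$, and put $p_i=\mu[x_i]$ and $S(x)=\sum_i x_i$. Let
$\partial_ih(x)=h(x^{i\to1})-h(x^{i\to0})$, where $x^{i\to b}$ is $x$ with its
$i$'th coordinate set to $b$. For a monotone (that is, increasing) function
$f:\cube\to\{0,1\}$, the \emph{influence} and the \emph{effect} of voter $i$ are
\[
I_i^\mu(f)=\mu[\partial_if],\qquad
e_i^\mu(f)=\mu[f\mid x_i=1]-\mu[f\mid x_i=0]=\frac{\Cov_\mu(f,x_i)}{p_i(1-p_i)}.
\]
The two agree for product measures. The rule $f$ is \emph{anti-symmetric} if
$f(1-x)=1-f(x)$.

It is shown in \cite{HKM} that, when nothing is assumed about the dependence,
small effects guarantee a correct decision for weighted majority rules and for
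no others. Problems (2) and (3) of that paper, repeated in Mossel's survey
\cite{M}, ask for which distributions small influences, or small effects,
suffice for \emph{every} monotone rule.

This leads to the question of when a KKL theorem holds for dependent bits.
Gradwohl, Reingold, Yadin and Yehudayoff \cite{GRYY} pose this question and show
that pairwise independence is not enough. Koehler, Lifshitz, Minzer and Mossel
\cite{KLMM} prove such a theorem for Markov random fields of bounded degree that
satisfy a log-Sobolev inequality. For positive dependence of unlimited strength
the basic result concerns \emph{FKG measures}, those with
$\mu(x)\mu(y)\le\mu(x\vee y)\mu(x\wedge y)$ for all $x,y$.

\begin{theorem}[Graham and Grimmett, \cite{GG}]\label{t:gg}
There is $c>0$ such that for every strictly positive FKG measure $\mu$ and every
monotone Boolean function $f$ we have
$\max_i e_i^\mu(f)\ge c\,\Var_\mu(f)\log n/n$.
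\end{theorem}

The proof uses the fact that FKG measures remain FKG under conditioning, as does
the related decision tree inequality of \cite{DRT}. Many natural models lack
this property. For example, let voters receive independent signals and then
deliberate, so that the vector of final opinions is an increasing function of
the signals. Majority dynamics \cite{MNT} is one such process. The resulting
measure is \emph{associated}, meaning that any two increasing functions have
non-negative covariance \cite{H}, but in general it is not FKG. The purpose of
this paper is to find the KKL theorem for such measures.

We work with a somewhat larger class. A \emph{step} is a pair $u=(a,a')$ of
points of $\cube$ with $a\le a'$, and we write $\Delta_uh=h(a')-h(a)$. Say that
$\nu$ is of \emph{Harris type} if there are weights $\Pi(u,w)\ge0$, indexed by
pairs of steps, such that
\begin{equation}\label{eq:harris}
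\Cov_\nu(g,h)=\sum_{u,w}\Pi(u,w)\,\Delta_ug\,\Delta_wh
\qquad\mbox{for all } g,h:\cube\to\mathbb R.
\end{equation}
Such a measure is clearly associated. All FKG measures, and all increasing
images of product measures, are of Harris type (see Section \ref{s:d}). For
$0<\eta<1/2$, the \emph{$\eta$-noisy version} of $\nu$ is obtained by sampling
from $\nu$ and flipping each coordinate independently with probability $\eta$.

\begin{theorem}\label{t:main}
$\mbox{ }$
\begin{description}
\item{\rm(a)}
For every $0<\eta<1/2$ there is $c=c(\eta)>0$ with the following property. Let
$\mu$ be the $\eta$-noisy version of a measure of Harris type on $\cube$,
$n\ge3$. Let $f$ be a non-constant monotone Boolean function, and let
$\delta=\max_iI_i^\mu(f)$. Then
\[
\sum_{i=1}^n e_i^\mu(f)\ge c\,\Var_\mu(f)\log\log\frac3\delta
\qquad\mbox{and}\qquad
\max_i e_i^\mu(f)\ge c\,\Var_\mu(f)\,\frac{\log\log n}{n}.
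\]
\item{\rm(b)}
Both bounds are sharp. For every $0<\eta<1/2$ there are $C=C(\eta)$ and, for
arbitrarily large $n$, an $\eta$-noisy version $\mu$ of an increasing image of a
product measure and a monotone Boolean $f$ such that $\Var_\mu(f)\ge1/5$ and
$e_i^\mu(f)\le C\log\log n/n$ for all $i$.
\item{\rm(c)}
The noise cannot be omitted. There are an absolute constant $C$ and, for
arbitrarily large $n$, a measure $\mu$ of Harris type with all $p_i\in[0.5,0.51]$
and a monotone Boolean $f$ such that
\[
\Var_\mu(f)\ge\frac3{16},\qquad \max_ie_i^\mu(f)\le \frac C{\sqrt n},\qquad
\sum_{i=1}^ne_i^\mu(f)\le C.
\]
\end{description}
\end{theorem}

In other words, if the outcome is in doubt and no voter has much power, then the
total effect is large. It grows like a double logarithm instead of a logarithm,
and association alone does not force it to grow at all. The noise is not to
blame for the double logarithm, since a noisy version of an FKG measure is FKG.

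Our second theorem is a law of large numbers for all monotone rules, and it
assumes no noise. Let $a,\kappa>0$. An \emph{$(a,\kappa)$-path} is a continuously
differentiable family $(\nu_t)_{0\le t\le1}$ of measures of Harris type, with all
marginals $\nu_t[x_i]$ in $[a,1-a]$, such that
\begin{equation}\label{eq:russo}
\frac{d}{dt}\nu_t[h]\ge\kappa\,\Cov_{\nu_t}(h,S)\qquad\mbox{for all increasing }h.
\end{equation}
One should think of $\nu_0$ as an uninformed electorate and of $\nu_1$ as the
actual one.

\begin{theorem}\label{t:lln}
For all $a,\kappa,b,\eps>0$ there is $\delta>0$ with the following property. Let
$(\nu_t)$ be an $(a,\kappa)$-path on $\cube$ and let $f$ be a monotone Boolean
function with $\nu_0[f]\ge\eps$. Then $\nu_1[f]\ge1-\eps$ in each of the
following cases.
\begin{description}
\item{\rm(a)} $e_i^{\nu_1}(f)\le\delta$ for all $i$.
\item{\rm(b)} $I_i^{\nu_1}(f)\le\delta$ for all $i$, and under $\nu_1$ each
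coordinate equals $1$ with conditional probability at least $b$ given the others.
\item{\rm(c)} $f$ and all the $\nu_t$ are invariant under a transitive group of
permutations, and $n\ge1/\delta$.
\end{description}
\end{theorem}

If $\nu_0$ is invariant under $x\mapsto1-x$ and $f$ is anti-symmetric, then
$\nu_0[f]=1/2$. Parts (a) and (b) therefore give classes of distributions with
the properties asked for in Problems (3) and (2) of \cite{HKM}. We do not claim
that these classes are the largest possible. They cover any monotone
anti-symmetric deliberation in which one signal can change only boundedly many
opinions and no voter is almost infallible. Kalai's theorem is the case of no
deliberation. Part (c) extends the sharp threshold theorem of \cite{GG}, in
qualitative form, beyond FKG measures.

Section \ref{s:d} discusses measures of Harris type and gives examples of paths.
Theorem \ref{t:main} is proved in Section \ref{s:p} and Theorem \ref{t:lln} in
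Section \ref{s:l}. Section \ref{s:prob} lists some problems that remain open.

\section{Deliberation, noise and notions of positive dependence}\label{s:d}

Write $\alpha\preceq\beta$ if the finite measures $\alpha,\beta$ satisfy
$\alpha[h]\le\beta[h]$ for all increasing $h$. By Strassen's theorem \cite{S},
they then have a coupling supported on steps.

\begin{lemma}\label{l:closed}
Every measure on $\{0,1\}$ is of Harris type, and the class is closed under
limits and under images by increasing maps. Moreover, suppose that the law of
$Z$ is of Harris type and that, given $Z=z$, the vector $W$ has a law $Q_z$ of
Harris type, where $Q_z\preceq Q_{z'}$ whenever $z\le z'$. Then the law of
$(Z,W)$ is of Harris type.
\end{lemma}

\begin{proof}
On $\{0,1\}$ we have $\Cov(g,h)=p(1-p)(g(1)-g(0))(h(1)-h(0))$. The bilinear forms
on the right of (\ref{eq:harris}) make up a finitely generated, hence closed,
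cone. An increasing map takes steps to steps.

For the last assertion let $\bar g(z)=Q_z[g(z,\cdot)]$, so that
\[
\Cov(g,h)=\E\,\Cov(g,h\mid Z)+\Cov(\bar g(Z),\bar h(Z)).
\]
The first term is an average of forms of the required kind. Expand the second
term by (\ref{eq:harris}). By Strassen's theorem, each increment
$\bar g(z')-\bar g(z)$ with $z\le z'$ is a convex combination of increments of
$g$ along steps, with coefficients that do not depend on $g$. The same holds for
$h$.
\end{proof}

The lemma yields the following examples.

\begin{description}
\item{(i)} Products, increasing images and noisy versions of measures of Harris
type are of Harris type. In particular, so are increasing images of product
measures and their limits.
\item{(ii)} Every FKG measure is an increasing image of a product measure; see
\cite{GG} and \cite[footnote 1]{Ka}.
\item{(iii)} A finite attractive spin system, such as the contact process or the
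voter model, started from a fixed configuration, has a law of Harris type at all
times. Indeed, it is a limit of chains that update one site at a time by a
monotone kernel.
\end{description}

The next lemma says that influences are at most effects.

\begin{lemma}\label{l:piv}
If $\nu$ is associated, $p_i=\nu[x_i]$ and $h$ is increasing, then
$\Cov_\nu(h,x_i)\ge p_i(1-p_i)\,\nu[\partial_ih]$.
\end{lemma}

\begin{proof}
Let $h^1(x)=h(x^{i\to1})$. By association,
\[
\Cov_\nu(h,x_i)=\nu[h^1x_i]-p_i\nu[h]\ge p_i\,\nu[h^1-h]
=p_i\,\nu[(1-x_i)\partial_ih].
\]
Symmetrically, $\Cov_\nu(h,x_i)\ge(1-p_i)\,\nu[x_i\partial_ih]$. Multiply the two
bounds by $1-p_i$ and $p_i$ respectively, and add.
\end{proof}

We record how noise acts on covariances. Let $Y\sim\nu$ be the opinions, and let
$X\sim\mu$ be the votes obtained from $Y$ by $\eta$-noise. Put $\rho=1-2\eta$ and
$Th(y)=\E[h(X)\mid Y=y]$. The operator $T$ preserves monotonicity, and
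\begin{equation}\label{eq:T}
\partial_iTh=\rho\,T\partial_ih,\qquad
\Cov(h(X),X_i\mid Y)=\eta(1-\eta)\,T\partial_ih(Y).
\end{equation}
Conditioning on $Y$ therefore gives
\begin{equation}\label{eq:total}
\Cov_\mu(h,S)=\eta(1-\eta)\sum_i\mu[\partial_ih]+\rho\,\Cov_\nu(Th,S).
\end{equation}

Finally, here are two families of paths.

\medskip\noindent{\bf Deliberation with bounded reach.}
Let $U_1,\dots,U_m$ be independent signals, each equal to $1$ with probability
$p>1/2$, and let the opinions be $\Phi(U)\in\cube$. Assume that $\Phi$ is
increasing, that $\Phi(1-u)=1-\Phi(u)$, and that changing one signal changes at
most $R$ opinions. Which opinions change may depend on all the other signals.
Assume also that each opinion equals $1$ with probability at most $1-a$.

Let $\nu_t$ be the law of $\Phi(U)$ when $p$ is replaced by
$q=\frac12+t(p-\frac12)$. Then $\nu_0$ is invariant under $x\mapsto 1-x$, and all
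marginals lie in $[\frac12,1-a]$. For increasing $h$, let $h_k$ and $S_k$ be the
conditional expectations of $h\circ\Phi$ and $S\circ\Phi$ given $U_1,\dots,U_k$.
Since $0\le\partial_kS_k\le R$,
\[
\Cov_{\nu_t}(h,S)=q(1-q)\sum_k\E[\partial_kh_k\,\partial_kS_k]
\le\frac R4\sum_k\E[\partial_k(h\circ\Phi)]=\frac R4\,\frac d{dq}\nu_t[h].
\]
So $(\nu_t)$ is an $(a,(4p-2)/R)$-path, and Theorem \ref{t:lln}(a) applies. If the
votes are noisy versions of the opinions, then part (b) applies as well, with
$b=\eta$, by Lemma \ref{l:path} below.

\medskip\noindent{\bf External fields.}
If $\nu_t(x)$ is proportional to $e^{t\kappa S(x)}\nu_0(x)$, then
(\ref{eq:russo}) holds with equality. We get a path whenever the $\nu_t$ are of
Harris type with marginals in $[a,1-a]$. Ferromagnetic Ising models in a uniform
field, at any temperature, are examples as long as their marginals lie in this
range.

\medskip
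Some hypothesis of this kind is needed in Theorem \ref{t:lln}. The example in
\cite[Section 4]{HKM} is an FKG measure with all marginals above $1/2$ and small
effects, for which recursive majority does not aggregate information.

\section{Proof of Theorem \ref{t:main}}\label{s:p}

\subsection{Part (a) of the theorem}

In this subsection constants depend only on $\eta$. Let $\mu$ be the $\eta$-noisy
version of $\nu$, and put
\[
V=\Var_\mu(f),\qquad K=\Cov_\mu(f,S),\qquad k=K/V.
\]
Since $\mu$ is associated and $S-f$ is increasing, $k\ge1$. We will prove that
\begin{equation}\label{eq:goal}
\log(1/\delta)\le e^{Ck}.
\end{equation}

Let $F=Tf$ and $\gamma_i=T\partial_if$. Thus $\gamma_i(y)$ is the probability
that voter $i$ is pivotal when the opinions are $y$, and
$\nu[\gamma_i]=I_i^\mu(f)\le\delta$. By (\ref{eq:total}),
\begin{equation}\label{eq:K}
\sum_i\nu[\gamma_i]\le\frac K{\eta(1-\eta)},\qquad \Cov_\nu(F,S)\le\frac K\rho.
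\end{equation}
Let $\Lambda=(1-\eta)/\eta$. Changing one opinion changes the probability of each
vector of votes by a factor of at most $\Lambda$. Hence, with $|y-y'|$ the
Hamming distance,
\begin{equation}\label{eq:loglip}
\gamma_i(y')\le\Lambda^{|y-y'|}\gamma_i(y).
\end{equation}

The proof has two steps. We first show that, given the opinions, there is often
a powerful voter. We then show that the identity of this voter cannot be too
unpredictable. The second step is an entropy estimate in the spirit of the
log-Sobolev proof of the KKL theorem \cite{FS}, with (\ref{eq:harris}) and
(\ref{eq:loglip}) in place of the log-Sobolev inequality.

\begin{lemma}\label{l:power}
There is $C_1$ such that, with $\theta=e^{-C_1k}$, the event
$B=\{y:\max_i\gamma_i(y)>\theta\}$ satisfies $\nu[B]\ge V/4$.
\end{lemma}

\begin{proof}
We have $V=\nu[F(1-F)]+\Var_\nu(F)$. It suffices to bound each of the two terms
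by $\nu[B]+V/4$.

Given $Y=y$, the votes are independent with biases $\eta$ or $1-\eta$. After
reflecting some coordinates, Talagrand's inequality \cite[Theorem 1.5]{T} gives
\[
F(y)(1-F(y))\le C\sum_i\frac{\gamma_i(y)}{\log(e/\gamma_i(y))}.
\]
Using this outside $B$, together with (\ref{eq:K}), we get
\[
\nu[F(1-F)]\le\nu[B]+\frac{CK}{\eta(1-\eta)\,C_1k}\le\nu[B]+\frac V4
\]
if $C_1$ is large enough.

For the second term consider the measures $\alpha=(\nu[F]-F)_+\,\nu$ and
$\beta=(F-\nu[F])_+\,\nu$. Since $\beta[h]-\alpha[h]=\Cov_\nu(F,h)$, we have
$\alpha\preceq\beta$. Let $\pi$ be a coupling of $\alpha$ and $\beta$ supported on
steps $(y,y')$. Then
\[
\int|y'-y|\,d\pi=\Cov_\nu(F,S)\le\frac K\rho,\qquad
\int(F(y')-F(y))\,d\pi=\Var_\nu(F).
\]
Let $D=8k/\rho$ and $d=|y'-y|$. If $d>D$, then $F(y')-F(y)\le1\le d/D$. If
$d\le D$ and $y\notin B$, move from $y$ to $y'$ one coordinate at a time. By
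(\ref{eq:T}) and (\ref{eq:loglip}), $F(y')-F(y)\le d\,\Lambda^D\theta$. The pairs
with $y\in B$ have $\pi$-mass $\alpha[B]\le\nu[B]$. Thus
\[
\Var_\nu(F)\le\nu[B]+\Big(\frac1D+\Lambda^D\theta\Big)\frac K\rho .
\]
For large $C_1$ we have $\Lambda^D\theta\le1/D$, and then the last term is at
most $V/4$.
\end{proof}

Put $g_i=(\gamma_i-\theta/2)_+$. These functions need not be monotone, but their
joint variation is controlled by that of $F$.

\begin{lemma}\label{l:slow}
For every step $u$,
\[
\sum_i|\Delta_ug_i|\le\frac4{\eta^2\theta^2}\,\Delta_uF .
\]
\end{lemma}

\begin{proof}
Let $u=(a,a')$. Fix $i$, and for $b\in\{0,1\}$ let
$F^b(y)=\E[f(X^{i\to b})\mid Y=y]$. Both functions are increasing, and
$\gamma_i=F^1-F^0$. Also $F=rF^1+(1-r)F^0$, where
$r(y)=\eta+\rho y_i\in\{\eta,1-\eta\}$. Therefore
\[
\Delta_uF=r(a)\Delta_uF^1+(1-r(a))\Delta_uF^0+\gamma_i(a')\,\Delta_ur
\ge\eta\,(\Delta_uF^1+\Delta_uF^0)\ge\eta\,|\Delta_u\gamma_i|.
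\]
So $|\Delta_ug_i|\le\Delta_uF/\eta$ for each $i$.

By (\ref{eq:T}) and Bessel's inequality for the conditionally independent votes,
$\eta(1-\eta)\sum_i\gamma_i(y)^2\le1/4$ for every $y$. Hence at most
$2/(\eta\theta^2)$ indices have $g_i(y)\ne0$. Apply this at $a$ and at $a'$.
\end{proof}

We can now prove (\ref{eq:goal}). If $\delta\ge\theta/2$ there is nothing to
prove, so assume that $\delta<\theta/2$. By (\ref{eq:loglip}), each $\gamma_i$ is
either identically zero or everywhere positive. Discard the indices of the first
kind, and let $\psi_i=\log\gamma_i$. Again by (\ref{eq:loglip}),
$|\Delta_w\psi_i|\le\log\Lambda\cdot\Delta_wS$ for every step $w$. Using
(\ref{eq:harris}), Lemma \ref{l:slow}, and (\ref{eq:harris}) once more,
\begin{align}
\sum_i\Cov_\nu(g_i,\psi_i)
&=\sum_{u,w}\Pi(u,w)\sum_i\Delta_ug_i\,\Delta_w\psi_i\nonumber\\
&\le\frac{4\log\Lambda}{\eta^2\theta^2}\sum_{u,w}\Pi(u,w)\,\Delta_uF\,\Delta_wS
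=\frac{4\log\Lambda}{\eta^2\theta^2}\,\Cov_\nu(F,S)\le\frac{CK}{\theta^2}.
\label{eq:upper}
\end{align}
On the other hand, $\psi_i\ge\log(\theta/2)$ wherever $g_i\ne0$, while
$\nu[\psi_i]\le\log\delta$ by Jensen's inequality. Together with Lemma
\ref{l:power} this gives
\begin{equation}\label{eq:lower}
\sum_i\Cov_\nu(g_i,\psi_i)\ge\log\frac\theta{2\delta}\,\sum_i\nu[g_i]
\ge\frac{\theta V}8\,\log\frac\theta{2\delta}.
\end{equation}
Comparing (\ref{eq:upper}) and (\ref{eq:lower}), we find that
$\log(\theta/2\delta)\le Ck/\theta^3$. Since $\theta=e^{-C_1k}$, this proves
(\ref{eq:goal}).

As $\sum_ie_i^\mu(f)\ge4K$ and $k\ge1$, the first inequality of part (a) follows.
The second is trivial if some effect exceeds $n^{-1/2}$. Otherwise
$\delta\le n^{-1/2}$ by Lemma \ref{l:piv}, so
$\log\log(3/\delta)\ge\frac12\log\log n$, and we divide the first inequality by
$n$. \hfill$\square$

\subsection{Part (b) of the theorem}

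In the example a hidden bit decides the election by changing about $\log\log n$
votes. These votes are in random positions, which other voters point out. The
pointers are a variant of the tribes of \cite{BL}; tribes that point to single
coordinates also appear in \cite{DNN}. Constants again depend only on $\eta$.

\medskip\noindent{\bf The measure.}
Let $r$ be a large prime, $M=\lceil48\rho^{-2}\log r\rceil$ and $N=rM\le r^2$.
There are $N$ \emph{flag} voters, indexed by $\{1,\dots,M\}\times\mathbb Z_r$, and
$N$ \emph{key} voters, indexed by $t=(a,b)\in\mathbb Z_r\times\{1,\dots,M\}$. Thus
$n=2N$. To the key $t$ attach the block of flags
\[
B_t=\{(j,a+bj):1\le j\le M\}.
\]
Two blocks share at most one flag, and each flag lies in $M$ blocks.

Let $\lambda$ be an even integer of order $\log M$, to be fixed below. The
independent signals are a fair bit $H$ and bits $L_t$ with
$\P[L_t=1]=\lambda/N$. The opinion of key $t$ is $HL_t$. The opinion of flag $s$
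is $Y_s=\max\{L_t:s\in B_t\}$. Let $X\sim\mu$ be the noisy votes.

\medskip\noindent{\bf The rule.}
Let $f=1$ if there are at least $\lambda/2$ keys $t$ such that $t$ and a strict
majority of $B_t$ vote $1$. This rule is monotone. We compare it with
\[
\tilde f=1\{Z\ge\lambda/2\},\qquad Z=\sum_tL_tX_t .
\]
For large $r$, the event $\sum_t L_t>\rho M/4$ has probability at most
$(4e\lambda/\rho M)^{\rho M/4}\le N^{-2}$. Outside this event, the expected number
of votes for $1$ in $B_t$, given the signals, is at most $M/2-\rho M/4$ if
$L_t=0$. It equals $M/2+\rho M/2$ if $L_t=1$. By Hoeffding's inequality the
majority in $B_t$ then differs from $L_t$ with probability at most
$e^{-\rho^2M/8}\le N^{-3}$. Hence
\begin{equation}\label{eq:ftilde}
\P[f\ne\tilde f]\le2N^{-2}.
\end{equation}

Given $H$, the variable $Z$ is binomial, with mean $\eta\lambda$ if $H=0$ and
$(1-\eta)\lambda$ if $H=1$. Let $Z^{(t)}=Z-L_tX_t$. By Chernoff's bound there is
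$c>0$ such that, for large $\lambda$ and $N$,
\[
\P[\tilde f\ne H]\le e^{-c\lambda},\qquad
\P[Z^{(t)}=\lambda/2-1]\le e^{-c\lambda}.
\]
Let $\lambda$ be the least even integer exceeding $c^{-1}\log M$. Then
$\lambda=O(\log\log n)$, and $\Var_\mu(f)\to1/4$ as $r\to\infty$.

\medskip\noindent{\bf The effects.}
Consider a key $t$. Unless $L_t=1$, the pair $(\tilde f,X_t)$ coincides with the
pair consisting of $1\{Z^{(t)}\ge\lambda/2\}$ and the noise bit of $t$. These two
variables are independent, so $\Cov(\tilde f,X_t)\le3\lambda/N$.

Next consider a flag $s$. Both $\E[\tilde f\mid L]$ and
$\sum_{t:s\in B_t}L_t-Y_s$ are increasing in $L$. By Harris' inequality,
\[
\Cov(\tilde f,X_s)=\rho\,\Cov(\tilde f,Y_s)\le\sum_{t:s\in B_t}\Cov(\tilde f,L_t)
\le M\,\frac\lambda N\,e^{-c\lambda}\le\frac\lambda N .
\]
All marginals of $\mu$ lie in $[\eta,1-\eta]$. In view of (\ref{eq:ftilde}), every
effect on $f$ is $O(\lambda/N)=O(\log\log n/n)$. \hfill$\square$

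\subsection{Part (c) of the theorem}

In the last example the flags are expensive, since it takes about $\log n$ votes
to raise one. Without noise we can build arbitrarily reliable flags of bounded
cost, by recursion.

An \emph{alarm} of size $m$ consists of two measures $\nu^0\preceq\nu^1$ of Harris
type on $\{0,1\}^m$ and an increasing event $A$ such that
\[
\nu^0[A]\le m^{-10},\qquad \nu^1[A]\ge1/2.
\]
Its \emph{cost} is $\sigma+\varphi$, where $\sigma=\nu^1[S]-\nu^0[S]$ and
$\varphi=\Cov_{\nu^1}(1_A,S)$.

\begin{lemma}\label{l:alarm}
There are absolute constants $m_0$ and $C$ such that from an alarm of size
$m\ge m_0$ and cost $\chi$ one can build an alarm of size $m'=100\,m^3(m+1)$ and
cost at most $\chi/2+C$.
\end{lemma}

\begin{proof}
Let $C_0=e^5+2$, and fix $\lambda\ge1$ with
$100\,C_0\lambda e^{-\lambda/9}\le1/2$. Below, $m$ is large in terms of $\lambda$.
Put
\[
M=m^3,\qquad s_0=\lceil M/2-m^2\rceil,\qquad
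b(s)=\binom s{m-1}\Big/\binom{s_0}{m-1}.
\]

\emph{The labels.} Let $Q$ be a uniform random subset of $[M]=\{1,\dots,M\}$, and
let $s=|Q|$. Given $Q$, attach independent Poisson variables to the following
sets:
\begin{itemize}
\item to each $m$-element subset of $Q$, a variable of mean
$(\lambda/M)\big/\binom{s_0}{m-1}$;
\item to each singleton $\{t\}$ with $t\notin Q$, a variable of mean
$(\lambda/M)\min(1,b(s))$.
\end{itemize}
Let $L$ be the union of the sets whose variable is non-zero. The point of this
definition is that $L$ rarely meets $Q$, and yet its law increases with $Q$.

To see the monotonicity, add an element $t$ to $Q$. The variable of $\{t\}$ is
lost, and no other mean decreases. The new $m$-element sets all contain $t$, and
their total mean $\lambda b(s)/M$ is at least the mean that was lost. So the old
set $L$ and the new set $L'$ can be coupled with $L\subset L'$. If $s\ge s_0$, the
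other singletons keep their means, and this coupling satisfies
\begin{equation}\label{eq:LL}
\P[L\ne L']\le\lambda b(s)/M.
\end{equation}
Given $Q$, the set $L$ is an increasing function of independent bits. By Lemma
\ref{l:closed}, the law of $(Q,L)$ is of Harris type.

Call $s$ \emph{typical} if $|s-M/2|\le m^2$. This fails with probability at most
$2e^{-2m}$. For typical $s$ we have $1\le b(s)\le(1+5/m)^m\le e^5$. The total mean
of the $m$-element sets is then
$(\lambda/M)\,b(s)(s-m+1)/m\le e^5\lambda/m$, and each singleton has mean exactly
$\lambda/M$. It follows that
\begin{equation}\label{eq:labels}
\P[L\cap Q\ne\emptyset]\le\frac{C_0\lambda}m,\qquad
\E|L|\le C_0\lambda,\qquad \E|L\setminus Q|\le\lambda,
\end{equation}
and that
\[
\xi:=\E\,(3/4)^{|L|}\le
\exp\Big(-\tfrac14(M/2-m^2)(1-e^{-\lambda/M})\Big)+2e^{-2m}\le e^{-\lambda/9}.
\]

\emph{The new alarm.} Given $(Q,L)$, take independent vectors $W_t\in\{0,1\}^m$,
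$t\in[M]$, with law $\nu^1$ if $t\in L$ and $\nu^0$ otherwise. A \emph{module}
consists of these vectors and $M$ key bits. The keys are the indicator of $Q$ in
\emph{state $0$}, and the indicator of $Q\cup L$ in \emph{state $1$}. By Lemma
\ref{l:closed} both laws are of Harris type, and the second dominates the first.

Let $G$ be the increasing event that, for some $t$, key $t$ equals $1$ and
$W_t\in A$. The two measures of the new alarm are the laws of $100$ independent
modules, all in state $0$ or all in state $1$. Its event $A'$ is that $G$ occurs
in every module. Note that $m'\le m^5$.

With probability at least $1-m^{-7}$ there is no $t\notin L$ with $W_t\in A$. So
in state $0$ we have $\P[G]\le C_0\lambda/m+m^{-7}\le m^{-1/2}$, and $A'$ has
probability at most $m^{-50}\le(m')^{-10}$.

In state $1$, the event $G$ contains the event $\tilde G$ that $W_t\in A$ for some
$t\in L$, and $\P[G\setminus\tilde G]\le m^{-7}$. With $z=1-\nu^1[A]\le1/2$ we have
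$\P[\tilde G\mid Q,L]=1-z^{|L|}$. So $A'$ has probability at least
$1-100\xi\ge1/2$. We have indeed built an alarm.

\emph{The cost.} Write $\sigma'+\varphi'$ for the new cost. By (\ref{eq:labels}),
$\sigma'\le100\lambda$. To bound $\varphi'$, consider one module in state $1$, and
let $S$ be the sum of its coordinates. Up to an additive constant,
$\E[S\mid Q,L]=s+|L\setminus Q|+\sigma|L|$. Conditioning on $(Q,L)$ gives
\[
\Cov(1_{\tilde G},S)=\varphi\,\E\big[|L|z^{|L|-1}\big]
-\Cov\big(z^{|L|},|L\setminus Q|+\sigma|L|\big)-\Cov\big(z^{|L|},s\big).
\]
We bound the three terms in turn. Since $j2^{1-j}\le2(3/4)^j$, the first is at
most $2\xi\varphi$. For non-negative variables, minus the covariance is at most
the product of the means. So the second term contributes at most
$\xi(1+\sigma)C_0\lambda$.

For the third, $\E[z^{|L|}\mid Q]$ is a function $u(s)$ of $s$ alone, with values
in $[0,1]$. By (\ref{eq:LL}) it is $(e^5\lambda/M)$-Lipschitz on the typical range.
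With $s'$ an independent copy of $s$,
\[
|\Cov(u(s),s)|\le\tfrac12\E\big[|u(s)-u(s')|\,|s-s'|\big]
\le\frac{e^5\lambda}M\cdot\frac M4+2Me^{-2m}\le C_0\lambda .
\]
A module has at most $2m^4$ coordinates, so replacing $\tilde G$ by $G$ changes the
covariance by at most $2m^{-3}$. By the independence of the modules and the choice
of $\lambda$,
\[
\varphi'\le100\,\Cov(1_G,S)
\le100\big(2\xi\varphi+\xi(1+\sigma)C_0\lambda+C_0\lambda+1\big)
\le\frac{\sigma+\varphi}2+C .\qedhere
\]
\end{proof}

Take $m_0$ large, and start from the alarm of size $m_0$ in which $\nu^0$ is
uniform, $\nu^1$ is concentrated on $(1,\dots,1)$, and $A=\{(1,\dots,1)\}$.
Iterating Lemma \ref{l:alarm} gives alarms of sizes $m_0<m_1<\cdots$ and of
uniformly bounded cost.

In the construction $\P[t\in L]\le C_0\lambda/M$ for every $t$. So in either
state, each marginal of a module exceeds $1/2$, or the corresponding marginal of
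the old $\nu^0$, by an amount between $0$ and $C_0\lambda/m^3$. Hence both measures
of every alarm after the first have their marginals between $1/2$ and
$1/2+C_0\lambda\sum_jm_j^{-3}\le0.51$.

Take the alarm of size $n=m_{j+1}$, and let $\mu=(\nu^0+\nu^1)/2$ and $f=1_A$. By
Lemma \ref{l:closed}, $\mu$ is of Harris type. We have $1/4\le\mu[f]\le3/4$ and
\[
\Cov_\mu(f,S)=\tfrac12\Cov_{\nu^0}(f,S)+\tfrac12\varphi
+\tfrac14\big(\nu^1[A]-\nu^0[A]\big)\sigma\le n^{-9}+\varphi+\sigma .
\]
So the total effect is bounded. Finally, $\mu$ and $f$ are invariant under
permuting the indices $t$ within a module. Each voter therefore has the same
effect as at least $m_j^3\ge\sqrt n$ voters. All effects are non-negative, so each
is $O(1/\sqrt n)$. \hfill$\square$

\section{Proof of Theorem \ref{t:lln}}\label{s:l}

The theorem assumes no noise, but a path leaves enough room to insert some.

\begin{lemma}\label{l:path}
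Let $(\nu_t)$ be an $(a,\kappa)$-path, and let $\mu_t$ be the $\eta$-noisy version
of $\nu_t$. Then $(\mu_t)$ is an $(a,\kappa')$-path for some
$\kappa'=\kappa'(a,\kappa,\eta)>0$. Moreover, for a suitable $\eta=\eta(a,\kappa)$
we have $\nu_0\preceq\mu_t\preceq\nu_1$ for all $t\in[\frac14,\frac34]$.
\end{lemma}

\begin{proof}
Write $\dot\nu_t$ for the derivative of $\nu_t$, and let $B=1/(\kappa a(1-a))$. By
Lemma \ref{l:piv} and (\ref{eq:russo}), every increasing $h$ satisfies
\begin{equation}\label{eq:sprinkle}
\sum_i\nu_t[\partial_ih]\le B\,\dot\nu_t[h].
\end{equation}
Apply (\ref{eq:sprinkle}) and (\ref{eq:russo}) to $Th$, and use (\ref{eq:T}) and
(\ref{eq:total}). This gives
\[
\Cov_{\mu_t}(h,S)\le\Big(\frac B{4\rho}+\frac1\kappa\Big)\dot\mu_t[h].
\]
The measures $\mu_t$ are of Harris type, and noise moves marginals towards $1/2$.
This proves the first assertion.

Let $P_s=e^{s\mathcal L}$ be the semigroup in which each coordinate flips at rate
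$1$. Then $P_s$ is the noise operator with $\eta=(1-e^{-2s})/2$, and
$|\mathcal Lh|\le\sum_i\partial_ih$ for increasing $h$. Take $r=1/(4B)$, and let
$\eta$ correspond to $P_r$. Let $h$ be increasing and $t\in[\frac14,\frac34]$. By
(\ref{eq:sprinkle}), as $s$ goes from $0$ to $r$, the quantity
$\nu_{t+Bs}[P_{r-s}h]$ is non-decreasing and $\nu_{t-Bs}[P_{r-s}h]$ is
non-increasing. Hence
\[
\nu_0[h]\le\nu_{t-1/4}[h]\le\mu_t[h]\le\nu_{t+1/4}[h]\le\nu_1[h].\qedhere
\]
\end{proof}

Fix this $\eta$ and the corresponding $\kappa'$. We may assume that $\eps\le1/2$.
Suppose that $\nu_0[f]\ge\eps$ but $\nu_1[f]<1-\eps$. As in the coalition argument
of \cite{KKL}, we add powerful voters one at a time. For $J\subset[n]$, let
$f_J(x)$ be the value of $f$ after the coordinates of $x$ in $J$ are set to $1$.
Let $m_J(t)=\mu_t[f_J]$ for $t\in[\frac14,\frac34]$. This is non-decreasing in both
$t$ and $J$.

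\begin{lemma}\label{l:boost}
There is $\delta_0=\delta_0(a,\kappa,\eps)>0$ such that, whenever
$\nu_1[f_J]\le1-\eps/2$, there is a voter $i$ with
\[
\int_{1/4}^{3/4}\big(m_{J\cup\{i\}}(t)-m_J(t)\big)\,dt\ge\frac{\eta^2\delta_0^2}{16}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:path}, $\eps\le m_J\le1-\eps/2$. Let $t_0$ maximize $m_J(t)-4t$ on
$[\frac14,\frac34]$. Then $t_0\le1/2$, and
\begin{equation}\label{eq:t0}
m_J(t)\le m_J(t_0)+4(t-t_0)\qquad\mbox{for }t\in[t_0,\tfrac34].
\end{equation}
In particular $m_J'(t_0)\le4$. Under $\mu_{t_0}$, the function $f_J$ therefore has
variance at least $\eps/4$ and total effect at most $C_2=4/(\kappa'a(1-a))$. By
Theorem \ref{t:main}(a), some voter $i$ has influence at least
$\delta_0=\delta_0(a,\kappa,\eps)$ on $f_J$ under $\mu_{t_0}$. (If $n<3$, add
irrelevant independent voters.)

Given the other votes, $i$ votes $0$ with probability at least $\eta$. So
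$m_{J\cup\{i\}}(t_0)\ge m_J(t_0)+\eta\delta_0$. By monotonicity and (\ref{eq:t0}),
the integrand is at least $\eta\delta_0/2$ on $[t_0,t_0+\eta\delta_0/8]$.
\end{proof}

Part (c) follows from the proof of the lemma with $J=\emptyset$. All $n$
influences under $\mu_{t_0}$ are equal, so each is at least $\delta_0$. By Lemma
\ref{l:piv} their sum is at most $C_2$. This is impossible for $n>C_2/\delta_0$.

For the other parts, apply Lemma \ref{l:boost} repeatedly, starting from
$J=\emptyset$. Since $\int m_J\le1/2$, the process stops at a set $J$ with
\[
|J|\le\ell:=\frac8{\eta^2\delta_0^2},\qquad \nu_1[f_J]-\nu_1[f]\ge\frac\eps2 .
\]

In case (a), let $\chi=\prod_{i\in J}x_i$. The function $\sum_{i\in J}x_i-\chi$ is
increasing, and $f\chi=f_J\chi$. By association,
\[
\ell\delta\ge\sum_{i\in J}\Cov_{\nu_1}(f,x_i)\ge\Cov_{\nu_1}(f,\chi)
\ge\nu_1[\chi]\big(\nu_1[f_J]-\nu_1[f]\big)\ge a^\ell\,\frac\eps2 .
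\]
This is a contradiction for small $\delta$.

In case (b), let $J'\subset J$ and $i\in J\setminus J'$. The function
$\partial_if_{J'}$ does not depend on the coordinates in $J'$, and it equals
$\partial_if$ when they are all $1$. Hence
\[
\nu_1[f_{J'\cup\{i\}}-f_{J'}]\le\nu_1[\partial_if_{J'}]
\le b^{-|J'|}\,\nu_1[\partial_if]\le b^{-\ell}\delta .
\]
Adding the elements of $J$ one at a time gives $\eps/2\le\ell b^{-\ell}\delta$,
which is again a contradiction for small $\delta$. \hfill$\square$

\section{Problems and an additional example}\label{s:prob}

Kahn \cite{Ka} and Gladkov \cite{Gl} showed that not every associated measure is
an increasing image of a product measure, or even a limit of such images. Their
example is the set $X$ of fixed points of a uniform permutation of $\{1,2,3\}$,
which is associated by \cite{FDS}. Gladkov's inequality can be adapted to show
that this measure is not of Harris type either.

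Let $\Psi(x,x')$ be $1$ if $x$ and $x'$ are distinct singletons, $-1$ if one of them
is empty and the other has at least two elements, and $0$ otherwise. All mixed
differences of $\Psi$, along one step in each argument, are non-negative. With $X'$
an independent copy of $X$, the representation (\ref{eq:harris}) would give
$\E\Psi(X,X)\ge\E\Psi(X,X')$. But the left side is $0$ and the right side is
$\frac16-\frac19$.

So the first of the following problems is not settled by Theorem \ref{t:main}.

\begin{description}
\item{(1)} Does Theorem \ref{t:main}(a) hold for noisy versions of all associated
measures? Our proof needs more than association only in (\ref{eq:upper}).
\item{(2)} Does it hold without noise for increasing images of product measures
whose marginals are bounded away from $0$ and $1$? Our construction in part (c)
uses stochastically monotone kernels rather than increasing maps.
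\item{(3)} Theorem \ref{t:lln} is qualitative. In the symmetric case, does the
threshold along a path have width $O(1/\log n)$, as it does for FKG measures in an
external field?
\end{description}

\begin{thebibliography}{99}

\bibitem{BL} M. Ben-Or and N. Linial, Collective coin flipping, in
\emph{Randomness and Computation}, Academic Press, 1990, 91--115.

\bibitem{DNN} Q. Dubroff, S. Nadimpalli and B. Narayanan, A counterexample to a
directed KKL inequality, arXiv:2210.02035.

\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion, Sharp phase transition
for random-cluster and Potts models via decision trees, \emph{Ann. of Math.} 189
(2019), 75--99.

\bibitem{FS} D. Falik and A. Samorodnitsky, Edge-isoperimetric inequalities and
influences, \emph{Combin. Probab. Comput.} 16 (2007), 693--712.

\bibitem{FDS} P. Fishburn, P. Doyle and L. Shepp, The match set of a random
permutation has the FKG property, \emph{Ann. Probab.} 16 (1988), 1194--1214.

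\bibitem{FK} E. Friedgut and G. Kalai, Every monotone graph property has a sharp
threshold, \emph{Proc. Amer. Math. Soc.} 124 (1996), 2993--3002.

\bibitem{Gl} N. Gladkov, A strong FKG inequality for multiple events,
arXiv:2305.02653.

\bibitem{GRYY} R. Gradwohl, O. Reingold, A. Yadin and A. Yehudayoff, The player's
effect, arXiv:0805.0400.

\bibitem{GG} B. Graham and G. Grimmett, Influence and sharp-threshold theorems for
monotonic measures, \emph{Ann. Probab.} 34 (2006), 1726--1745.

\bibitem{HKM} O. H\"aggstr\"om, G. Kalai and E. Mossel, A law of large numbers for
weighted majority, arXiv:math/0406509.

\bibitem{H} T. Harris, A lower bound for the critical probability in a certain
percolation process, \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{Ka} J. Kahn, A note on positive association, arXiv:2210.08653.

\bibitem{KKL} J. Kahn, G. Kalai and N. Linial, The influence of variables on Boolean
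functions, \emph{Proc. 29th FOCS} (1988), 68--80.

\bibitem{K} G. Kalai, Social indeterminacy, \emph{Econometrica} 72 (2004),
1565--1581.

\bibitem{KLMM} F. Koehler, N. Lifshitz, D. Minzer and E. Mossel, Influences in
mixing measures, arXiv:2307.07625.

\bibitem{M} E. Mossel, Probabilistic aspects of voting, intransitivity and
manipulation, arXiv:2012.10352, Section 5.5.3.

\bibitem{MNT} E. Mossel, J. Neeman and O. Tamuz, Majority dynamics and aggregation
of information in social networks, arXiv:1207.0893.

\bibitem{S} V. Strassen, The existence of probability measures with given
marginals, \emph{Ann. Math. Statist.} 36 (1965), 423--439.

\bibitem{T} M. Talagrand, On Russo's approximate zero-one law, \emph{Ann. Probab.}
22 (1994), 1576--1587.

\end{thebibliography}

\end{document}
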